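\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

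\begin{document}
\title{Counting cubic surfaces by discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of smooth cubic surfaces over $\Q$ with minimal discriminant at most $X$ is asymptotic to $cX^{2/3}$, with a power saving. The exponent exceeds the value $5/8$ suggested by a volume computation, because almost all of these surfaces have an Eckardt point. Our argument relies on Vojta's inequality, a proof of which appeared in a recent preprint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of counting classes of integral forms by discriminant goes back to Gauss for binary quadratic forms, and was solved by Davenport \cite{Dav} for binary cubic forms. In both cases the discriminant is the only invariant, so it controls the size of a reduced form. Once there are moduli, a reduced form can have enormous coefficients and a small discriminant. Even finiteness is then a theorem of Diophantine approximation, as in the work of Birch and Merriman \cite{BM}. The best known counting problem of this kind is that of Brumer and McGuinness \cite{BMc}, who predicted the order $X^{5/6}$ for elliptic curves of discriminant at most $X$.

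Here we treat cubic surfaces. The discriminant $\Delta(F)$ of a quaternary cubic form $F$ is an irreducible primitive integer polynomial of degree $32$ in its $20$ coefficients, and $\Delta(F\circ g)=(\det g)^{24}\Delta(F)$. For a smooth cubic surface $S$ over $\Q$, let $\Delta(S)$ be the least value of $|\Delta(F)|$ among the integral forms defining a surface isomorphic to $S$. Put
\[
N(X)=\#\{\text{smooth cubic surfaces }S/\Q,\text{ up to }\Q\text{-isomorphism}:\Delta(S)\leq X\}.
\]
A theorem of Scholl \cite{Sch} shows that $N(X)$ is finite, but does not determine how it grows.

Counting forms with coefficients of size $X^{1/32}$ suggests the order $X^{20/32}=X^{5/8}$. This overlooks the surfaces with an \emph{Eckardt point}, that is, a point over $\Qb$ lying on three of the $27$ lines. Consider
\begin{equation}\label{example}
z^2w+xy(x+y)+b_1(x^2+xy+y^2)w+(b_2x+b_3y)w^2+b_4w^3=0.
\end{equation}
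If $b_1,\dots,b_4$ are given the weights $2,4,4,6$, then the discriminant has weight $24$. So this family alone supplies $\gg X^{16/24}$ surfaces. We prove that this is the true order of magnitude.

\begin{theorem}\label{main}
There is a constant $\delta>0$ such that
\[
N(X)=cX^{2/3}+O(X^{2/3-\delta}),
\]
where $c>0$ is the sum of products of local densities in \eqref{constant}.
\end{theorem}

The surfaces with an Eckardt point form a divisor in the four-dimensional moduli space. Nevertheless, they account for the whole of the main term.

\begin{theorem}\label{noeck}
For any $\eps>0$, the surfaces with no Eckardt point contribute $O(X^{53/80+\eps})$ to $N(X)$.
\end{theorem}

\begin{remark}
Both theorems rest on Vojta's inequality, stated as Theorem \ref{vojta} below. Vojta's conjecture was recently proved in the preprint \cite[Theorem A]{Ope}. We use it as a black box and have not checked its proof, so a reader may prefer to regard our results as conditional on Theorem \ref{vojta}. The implied constants are ineffective. We expect the exponent $5/8$ in Theorem \ref{noeck}, but we do not prove this.
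\end{remark}

Scholl's theorem has been extended to other families of complete intersections by Javanpeykar and Loughran \cite{JL}. The discriminant of a cubic surface is studied by Elsenhans and Jahnel \cite{EJ}, and its minimisation by Koll\'ar \cite{Kol} and by Elsenhans and Stoll \cite{ES}. Families such as \eqref{example}, which deform a simple singularity, appear in the work of Thorne \cite{Tho}. For elliptic curves, Shankar, Shankar and Wang \cite{SSW} count large families ordered by conductor. We know of no earlier upper bound for $N(X)$ that is polynomial in $X$, even a conditional one.

The proof runs as follows. The dimension of a space of curves on a variety is at most the number of independent sections of the pulled back tangent bundle. Section \ref{sec vojta} gives an arithmetic analogue, which bounds the size of a set of rational points by the number of short integral tangent vectors at one of them. Two known ideas enter here. The first is to apply a Diophantine statement to many points at once. It is due to Caporaso, Harris and Mazur \cite{CHM}, and it is combined with Vojta's inequality in \cite{Jus}, \cite{BD} and \cite{Tor}, where primes shared by all the points are paid for only once. The second is to read such inequalities as producing a derivative, as in Vojta's tautological conjecture \cite{Voj11} and Pasten's arithmetic derivatives \cite{Pas}.

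Section \ref{sec general} contains the main new step. Duality in the Jacobian ring identifies a first order deformation of $S\subset\mathbb{P}^3$ with a vector in $\Q^4$. A surface can have unusually many short deformations only if some point, line or plane of small height passes through the nodes of most of its bad reductions. A resultant shows that this is impossible without an Eckardt point.

In Section \ref{sec eckardt} we describe the surfaces with an Eckardt point by means of the root system $D_4$. They fall into twists of \eqref{example}, indexed by cubic algebras, and we bound the contribution of the large twists. In Section \ref{sec proof} we count in each small twist with a uniform error term and sum the results. This division of the work is the one used for sums of squareful numbers by Shute \cite{Shu} and by Bernert and Diao \cite{BD}.

\subsection*{Notation}
Varieties are reduced and defined over $\Q$, and may be reducible. We write $v_p$ and $|\cdot|_p$ for the valuation and absolute value on $\Qb_p$, with $v_p(p)=1$, and $\Zb_p$ for its ring of integers. The derivative of a function $u$ along a tangent vector $\xi$ is $\xi u$. The Hessian determinant is denoted by $\He$. The small positive number $\eps$ and the large absolute constant $C$ may change from line to line. Implied constants may depend on $\eps$ and on fixed geometric data.

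\section{Vojta's inequality and short tangent vectors}\label{sec vojta}

We need the inequality only for rational points, but with a truncated counting function. Vojta shows in \cite{Voj98} that the truncated form of his conjecture follows from the original one.

\begin{theorem}[Vojta's inequality; \cite{Ope}, \cite{Voj98}]\label{vojta}
Let $Y$ be a smooth irreducible projective variety, $D$ a simple normal crossings divisor on $Y$, and $h$ an ample logarithmic height. Fix a model over $\Z[1/q_0]$ and let $\eps>0$. Then every $P\in Y(\Q)$ outside a proper closed subset satisfies
\[
h_{K_Y+D}(P)\leq\sum_{\substack{p\nmid q_0\\ P\in D \bmod p}}\log p+\eps h(P)+O(1).
\]
\end{theorem}

Let $M$ be a locally closed subvariety of $\A^r$. A \emph{test system} on $M$ is a morphism of varieties $Z\to M$ together with finitely many regular functions $u$ on $Z$. Several test systems can be combined by taking a disjoint union. We fix one.

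\begin{definition}
Let $P\in M(\Q)$, let $n$ be a positive integer and let $B\geq1$. A rational tangent vector $\tau$ at $P$ is \emph{$(n,B)$-admissible} if, for every place $v$ of $\Q$ and every $z\in Z(\Qb_v)$ above $P$, it lifts to a tangent vector $\xi$ at $z$ such that the following hold for all the functions $u$.
\begin{enumerate}
\item[(A1)] If $v=\infty$, then $|\xi u|\leq B|u(z)|$.
\item[(A2)] If $v=p$ divides $n$, then $|\xi u|_p\leq|u(z)|_p$.
\item[(A3)] If $v=p$, the point $z$ is unramified and $|u(z)|_p\leq1$, then $|\xi u|_p\leq1$.
\end{enumerate}
\end{definition}

Conditions (A2) and (A3) are preserved by integer linear combinations. The result we shall apply is the following.

\begin{proposition}\label{count}
Let $T\geq2$ and $n\leq T$. Let $\cP\subseteq M(\Q)$ be a set of points of height at most $T$, each having at most $L$ vectors that are $(n,T^\eps)$-admissible. Then $\#\cP\ll LT^\eps$.
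\end{proposition}

It is a consequence of the next statement, which produces admissible vectors.

\begin{proposition}\label{exist}
Let $c_1,\dots,c_s$ be regular functions on $M$ and let $k>s$. There is a closed subset $M_0\subseteq M$ of dimension less than $k$ with the following property. If $P\in M(\Q)\setminus M_0$ has height at most $T$ and every $c_j(P)$ is an integer, then for every $n$ there is a nonzero $(n,B)$-admissible vector $\tau$ with $\tau c_1=\dots=\tau c_s=0$, where
\[
B\ll\Big(nT^\eps\prod_{j=1}^s(1+|c_j(P)|)\Big)^{1/(k-s)}.
\]
\end{proposition}

\begin{proof}[Deduction of Proposition \ref{count}]
We may assume that $T$ is large and that $1\leq L\leq T^{O(1)}$. Add to the test system the coordinates $x_j$ on $M$, and the functions $1/x_j$ on $\{x_j\neq0\}$. This can only reduce the number of admissible vectors. They now satisfy $|\tau x_j|\leq T^\eps|x_j(P)|$ and $|\tau x_j|_p\leq\max(1,|x_j(P)|_p)^2$, so they have height $T^{O(1)}$.

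Put $Q=LT^\eps$. Choose at random a prime $q\in(Q,2Q]$ and a linear form $\ell$ with coefficients in $\{0,\dots,q-1\}$. Call $P$ \emph{good} if it is $q$-integral and $\ell(\tau)\not\equiv0\pmod q$ for all its nonzero admissible vectors. For a given $P$, only $O(L\log T)$ primes divide a denominator of $P$, or all the coordinates of one of these vectors. For any other $q$, the point is good with probability at least $1-L/q$. So we can fix $q$ and $\ell$ for which half of $\cP$ is good. We can then fix $a\in\{0,\dots,q-1\}$ so that the set $\cP'$ of good points with $\ell(P)\equiv a\pmod q$ has size at least $\#\cP/(4Q)$.

Consider the variety of tuples $(q,\ell,a,P_1,\dots,P_k)$, with $q\neq0$ and $P_i\in M$. Give it the $k$ pullbacks of our test system, and the functions $(\ell(P_i)-a)/q$. Apply Proposition \ref{exist}, taking the $c_j$ to be $q$, $a$ and the coefficients of $\ell$. If $k$ is large in terms of $\eps$ and $r$, then $B\leq T^\eps$.

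A variety of dimension $d$ and bounded degree in $(\A^r)^k$ contains $O((\#\cP')^d)$ points of $(\cP')^k$. This follows by induction from B\'ezout's theorem, on fixing one of the $P_i$ that is not constant on a given component. Hence either $\#\cP'\ll1$, as desired, or some tuple from $\cP'$ lies outside $M_0$. In the latter case we obtain a tangent vector $(0,0,0,\tau_1,\dots,\tau_k)$ in which some $\tau_i$ is a nonzero admissible vector at $P_i$. By (A3), the number $\ell(\tau_i)/q$ is $q$-integral. This is impossible, since $P_i$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Add the functions $c_j$ on $M$ to the test system. By Noetherian induction, it suffices to take an irreducible subvariety $V\subseteq M$ of dimension $d\geq k$, and to prove the conclusion on a dense open subset of $V$.

We use weak toroidalization \cite[Theorem 1.1]{ADK}, in the following form. Given a dominant morphism $Z'\to V$ of irreducible varieties, there are smooth projective compactifications of dense open subsets of $Z'$ and $V$, with simple normal crossings boundaries, to which the morphism extends toroidally. In characteristic zero, the induced map of logarithmic tangent bundles is then surjective everywhere.

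Apply this repeatedly to the preimage of $V$ in $Z$. After shrinking $V$, this preimage is covered by the interiors $Z_j$ of finitely many toroidal morphisms $\overline Z_j\to\overline V_j$, and each $u$ is either zero or invertible on $Z_j$. Choose a smooth projective pair $(\overline V,D)$, with $D$ simple normal crossings, which dominates all the $\overline V_j$. We arrange that its interior is an open subset of $V$ contained in all their interiors. All these data spread out over some ring $\Z[1/q_0]$, and there $d\log u$ is a global logarithmic form on $\overline Z_j$ whenever $u\neq0$.

Let $p\nmid q_0$, and let $z$ be an unramified point in the interior of one of these varieties. It extends to an integral point, so the logarithmic tangent bundle gives a lattice $L_z$ in the tangent space. Let $y_i$ be local equations for the boundary components through the reduction of $z$, and put
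\[
E_z=\sum_i v_p(y_i(z))\,y_i\frac{\partial}{\partial y_i}\in L_z/pL_z.
\]
This vector is characterised by the rule $E_z(d\log y)=v_p(y(z))\bmod p$, for every $y$ that is a local unit times a monomial in the $y_i$. It is therefore respected by all our morphisms. Let $L_z^+$ be the lattice generated by $L_z$ and $p^{-1}$ times a lift of $E_z$.

Now let $P$ be a rational point in the interior of $\overline V$. Fix metrics on the logarithmic tangent bundles at the places dividing $q_0\infty$. Let $\Lambda$ be the lattice of rational tangent vectors at $P$ that lie in $L_P^+$ for $p\nmid q_0n$, and in the logarithmic unit ball for $p\mid q_0n$. Then
\[
\log\operatorname{covol}\Lambda=h_{K_{\overline V}+D}(P)-\sum_{p\nmid q_0n,\ E_P\neq0}\log p+O(1).
\]
If $P$ meets $D$ modulo $p$ and $E_P=0$, then the intersection multiplicity is at least $p$. The sum of $\log p$ over such primes is thus at most $\eps\log T+O(1)$. By Theorem \ref{vojta}, after shrinking $V$ again, we have $\operatorname{covol}\Lambda\ll nT^\eps$.

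Let $\tau\in\Lambda$, and let $z$ be a point of $Z_j$ above $P$. Suppose that $p\nmid q_0n$ and $z$ is unramified. By surjectivity, $\tau$ has a lift $\xi\in L_z^+$. Then $\xi u/u(z)$ is integral if $u(z)$ is a unit, and has valuation at least $-1$ whenever $u(z)\neq0$. This gives (A3). If $p\mid n$ and $p\nmid q_0$, there is an integral logarithmic lift, which gives (A2) and hence (A3). At the places dividing $q_0\infty$, properness gives a lift with $|\xi u|_v\ll\|\tau\|_v|u(z)|_v$. So, after multiplying $\Lambda$ by a fixed integer, every $\tau\in\Lambda$ is $(n,B)$-admissible for some $B\ll1+\|\tau\|$.

The linear form $\tau\mapsto\tau c_j$ is integral on $\Lambda$ and has norm $O(|c_j(P)|)$. The common kernel of these forms is therefore a lattice of rank at least $k-s$ and covolume $\ll nT^\eps\prod_j(1+|c_j(P)|)$. Minkowski's theorem completes the proof.
\end{proof}

We shall count admissible vectors by means of determinants.

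\begin{lemma}\label{dets}
Let $\cA$ be a finite set generating a lattice of rank $e\geq1$, and take determinants with respect to a basis of this lattice. Then $\#\cA\leq3^e\max_{\cA^e}|\det|$. Consequently, if $\omega$ is a nonzero alternating $e$-form on the lattice with values in a number field $K$, then
\[
\#\cA\leq3^e\prod_w\Big(\max_{\cA^e}|\omega|_w\Big)^{[K_w:\Q_w]/[K:\Q]},
\]
where $w$ runs over the places of $K$.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_e$ attain the maximum. By Cramer's rule, $\cA$ lies in $\{\sum t_i\tau_i:|t_i|\leq1\}$. This set is covered by $3^e$ fundamental domains for the sublattice generated by the $\tau_i$, which gives the first claim. The determinants have greatest common divisor $1$, so the second claim follows from the product formula.
\end{proof}

We close the section with a first application, which will be used to control twists.

\begin{lemma}\label{fields}
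For fixed $m$, there are $O(n^\eps)$ number fields of degree at most $m$ that are unramified outside $n$.
\end{lemma}

\begin{proof}
Let $K\neq\Q$ be such a field and let $K_0$ be a maximal proper subfield. Let $\Lambda$ be the lattice of integers of $K$ with trace $0$ to $K_0$, normed by the largest absolute value of a conjugate. Choose a shortest nonzero $\alpha\in\Lambda$. Then $K=K_0(\alpha)$, so by induction on $m$ it suffices to count the minimal polynomials $P$ of these $\alpha$. They have height at most $T=(2n)^{O(1)}$, because the discriminant of $K$ is $O(n^m)$.

Let $M$ be the space of monic separable polynomials of a given degree. Let $Z$ be the space of their ordered roots $\alpha_j$, with the functions $\sum k_j\alpha_j$ for $0\leq k_j\leq m$. A tangent vector $\tau$ at $P$ is a polynomial, and it is determined by the derivative $\dot\alpha=-\tau(\alpha)/P'(\alpha)\in K$. Suppose that $\tau$ is $(n,B)$-admissible. Then $\dot\alpha$ is an algebraic integer, by (A2) and (A3). The trace of $\alpha$ to $K_0$ is one of our functions, so (A1) shows that $\dot\alpha\in\Lambda$, and also that $\|\dot\alpha\|\leq B\|\alpha\|$. There are $O(B^m)$ such elements, and Proposition \ref{count} gives the result.
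\end{proof}

\section{Dealing with the surfaces without Eckardt points}\label{sec general}

Let $U$ be the space of quaternary cubic forms with $\Delta\neq0$. The geometric quotient $M=U/\GL_4$ is an affine variety. By generic smoothness, we can partition it into finitely many smooth strata, over each of which the reduced preimage in $U$ is smooth. If $F$ lies above $P$, then a vector $\tau$ tangent to the stratum at $P$ lifts to a cubic form $G$ tangent to this preimage. The form $G$ is unique modulo $\mathfrak{gl}_4F$.

Fix homogeneous generators $I_j$ for the $\SL_4$-invariants, with integer coefficients and including $\Delta$. Put
\[
H=H(F)=\max_j|I_j(F)|^{1/\deg I_j},\qquad \theta=H^{32}/|\Delta(F)|\geq1.
\]
The number $\theta$ depends only on $P$. If $F$ is integral, then $P$ has height $\ll H^{C}$. In this section we prove the following bounds.

\begin{proposition}\label{general}
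There is a test system on each stratum such that, for every integral $F\in U$ with image $P$, the following hold.
\begin{enumerate}
\item If $P$ has a nonzero $(1,B)$-admissible vector, then $\theta\ll B^{36}|\Delta(F)|^{21}$.
\item If $F$ has no Eckardt point, then there are $O(B^4|\Delta(F)|^{53/80})$ vectors at $P$ that are $(1,B)$-admissible.
\end{enumerate}
\end{proposition}

Let us first deduce Theorem \ref{noeck}. Proposition \ref{exist}, with $s=0$ and $k=n=1$, shows that part (1) applies with $B\ll H^\eps$, for all but finitely many $P$. At the exceptional points $\theta$ is bounded. Therefore
\begin{equation}\label{height}
H(F)\ll|\Delta(F)|\quad\text{for every integral }F\in U.
\end{equation}
We may now apply Proposition \ref{count} with $T=X^{O(1)}$. By part (2), the surfaces in Theorem \ref{noeck} give $O(X^{53/80+\eps})$ points of $M$. A smooth cubic surface without Eckardt points has no nontrivial automorphism \cite[\S9.5]{Dol}, so it is determined over $\Q$ by its point of $M$. The theorem follows.

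\subsection{The vector attached to a deformation}
Let $J$ be the ideal generated by the partial derivatives of $F\in U$, so that $J_3=\mathfrak{gl}_4F$. By local duality \cite[Chapter 5]{GH}, the quotient by $J$ is spanned in degree $4$ by $\He F$, and its pieces of degrees $1$ and $3$ are dual under multiplication. For a cubic form $G$, define the vector $v_F(G)$ by
\[
\ell G\equiv\ell(v_F(G))\He F\pmod J\quad\text{for all linear forms }\ell.
\]
The linear map $v_F$ has kernel $\mathfrak{gl}_4F$ and is regular in $F\in U$. It satisfies
\begin{equation}\label{equiv}
v_{\mu F\circ g}(\mu G\circ g)=\mu^{-3}(\det g)^{-2}g^{-1}v_F(G).
\end{equation}
For rational $F$ we obtain an injective linear map $\tau\mapsto v(\tau)=v_F(G)\in\Q^4$.

The residue formula gives $16v_F(G)=\sum zG(z)/\He F(z)$, where $z$ runs over the $16$ preimages of any regular value of $\nabla F$. Put $f=F(x_1,x_2,x_3,1)$. Suppose that the section $x_4=0$ is smooth and that the critical points $\zeta_1,\dots,\zeta_8$ of $f$ are nondegenerate. Euler's identity gives $\He F(\zeta_i,1)=6f(\zeta_i)\He f(\zeta_i)$. Taking the regular value $(0,0,0,1)$, we find that
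\begin{equation}\label{formula}
v_F(G)=\frac1{48}\sum_{i=1}^8\frac{G(\zeta_i,1)}{f(\zeta_i)}\cdot\frac{(\zeta_i,1)}{\He f(\zeta_i)}.
\end{equation}
Here $G(\zeta_i,1)$ is the derivative of the critical value $f(\zeta_i)$ in the direction $G$. Suppose that $F_0$ is smooth or has only nodes. In general coordinates, our two assumptions hold for $F_0$, by Bertini's theorem and generic smoothness of $\nabla F_0$. So \eqref{formula} is valid for all smooth $F$ near $F_0$, and the second factor in each term is holomorphic at $F_0$.

For $1\leq e\leq3$ and vectors $w_1,\dots,w_e,a_1,\dots,a_e$, take the resultant of the $e$ quadratic forms $(a_i\cdot\nabla F)(s_1w_1+\dots+s_ew_e)$ in $s_1,\dots,s_e$. By the first fundamental theorem for $\SL_e$, it is a polynomial $R_e(F,\omega,a)$ in $F$, $\omega=w_1\wedge\dots\wedge w_e$ and $a=a_1\wedge\dots\wedge a_e$. Its degrees in these are $e2^{e-1}$, $2^e$ and $2^{e-1}$.

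\begin{lemma}\label{poly}
Let $1\leq e\leq4$ and $\omega=\Delta(F)\,v_F(G_1)\wedge\dots\wedge v_F(G_e)$. Then $\omega$ is a polynomial in $F,G_1,\dots,G_e$ with rational coefficients. If $e\leq3$, the polynomial $R_e(F,\omega,a)$ is divisible by $\Delta(F)$. If $e=1$, so is $F(\omega)$.
\end{lemma}

\begin{proof}
As $\Delta$ is irreducible, it is enough to work near a general point $F_0$ of $\Delta=0$. This form has a single node $\zeta_1$. The critical value $f(\zeta_1)$ has nonzero differential, so it is a unit times $\Delta$. By \eqref{formula}, $v_F(G)$ is holomorphic apart from a term $\Delta^{-1}\lambda(G)(\zeta_1,1)$, with $\lambda$ holomorphic. At most one such term occurs in each summand of the wedge product, so $\omega$ is holomorphic. On $\Delta=0$ it either vanishes or represents a subspace containing the node. At the node, $F$ and all its partial derivatives vanish.
\end{proof}

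\subsection{The archimedean estimate}
Call a Hermitian norm on $\C^4$ \emph{adapted} to $F$ if it has an orthonormal basis of determinant $1$ in which the coefficients of $F$ are $O(H)$.

Our test system on a stratum consists of its reduced preimages in three varieties.
\begin{enumerate}
\item[(Z1)] The space $U$, with the $20$ coefficients as functions.
\item[(Z2)] The space of forms $F'\in U$ together with eight critical points $\zeta_i$ of $F'(x_1,x_2,x_3,1)$, with the functions $F'(\zeta_i,1)$.
\item[(Z3)] The space of smooth forms
\[
F_{a,b}=x_1x_2x_3+x_4^3+\sum_{i=1}^3(a_ix_i^2x_4+b_ix_i^3),
\]
with the functions $a_i$, $b_i$ and $\delta_i=4a_i^3+27b_i^2$.
\end{enumerate}

\begin{lemma}\label{arch}
There is an adapted norm such that every $(1,B)$-admissible $\tau$ satisfies
\[
\|v(\tau)\|\ll BH^{-3}\theta^{1/18}.
\]
If moreover $F(v(\tau))=0$, then there is an adapted norm, depending on $\tau$, for which $\|v(\tau)\|\ll BH^{-3}$.
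\end{lemma}

\begin{proof}
Give the space of complex cubic forms a unitarily invariant length. By Kempf--Ness \cite{KN}, the unit vectors of minimal length in their $\SL_4(\C)$-orbit form a compact set. Their orbits are closed, so $H\asymp1$ on this set. Every smooth form is equivalent to a multiple of one of them. A nonzero form with closed orbit either has at worst nodes, or is equivalent to a multiple of $F_{0,0}$; see \cite[\S9.4]{Dol}.

The monomials $x_i^2x_4,x_i^3$, for $i\leq3$, span a complement to $\mathfrak{gl}_4F_{0,0}$. So every form near $F_{0,0}$ is equivalent to some $F_{a,b}$ with $a,b$ small. By compactness we can therefore write $F\circ g=\mu F'$, with $g\in\SL_4(\C)$ and $|\mu|\asymp H$, in one of two ways. Either $F'$ lies in one of finitely many small neighbourhoods on which \eqref{formula} holds with bounded second factors, or $F'=F_{a,b}$ with $a,b$ small. By \eqref{equiv}, it remains to estimate $v'=v_{F'}(G')$, where $G'$ is any lift of $\tau$ at $F'$. In the first case, (Z2), (A1) and \eqref{formula} give $v'\ll B$, which is enough.

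In the second case, put $t_i=\max(|a_i|^{1/2},|b_i|^{1/3})$ for $i\leq3$, and $t_4=1$. Any singular point of $F_{a,b}$ is close to one of the first three coordinate points. Near $(1,0,0,0)$, the vanishing of the second and third partial derivatives forces $x_2=x_3=0$, and there the form is $x_4^3+a_1x_4+b_1$. So the divisor $\Delta=0$ is locally $\delta_1\delta_2\delta_3=0$, and its general points have a single node. In particular,
\begin{equation}\label{depth}
\theta^{-1}\asymp|\Delta(F')|\ll(t_1t_2t_3)^6.
\end{equation}

The vector fields
\[
D_i=2a_i\frac{\partial}{\partial a_i}+3b_i\frac{\partial}{\partial b_i},\qquad
D_i'=9b_i\frac{\partial}{\partial a_i}-2a_i^2\frac{\partial}{\partial b_i}
\]
satisfy $D_i\delta_i=6\delta_i$ and $D_i'\delta_i=0$, and they are independent when $\delta_i\neq0$. Write the lift supplied by (Z3) as $\sum(\alpha_iD_i+\alpha_i'D_i')$. Condition (A1) for $\delta_i$ gives $\alpha_i\ll B$. For $a_i$ and $b_i$ it then gives $\alpha_i'b_i\ll B|a_i|$ and $\alpha_i'a_i^2\ll B|b_i|$. Hence $\alpha_i'\ll B/t_i$.

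These vector fields are tangent to $\Delta=0$. By \eqref{formula}, the functions $v_{F_{a,b}}(D_i)$ and $v_{F_{a,b}}(D_i')$ are holomorphic at the general points of this divisor, and hence on a neighbourhood of the origin. Now consider the substitution $x_i\mapsto s_ix_i$, where $s_1s_2s_3=s_4=1$. It replaces $(a_i,b_i)$ by $(s_i^2a_i,s_i^3b_i)$. By \eqref{equiv}, it multiplies the $j$th coordinate of $v_{F_{a,b}}(D_i')$ by $s_i/s_j$. Give $a_k$ and $b_k$ the weights $2\mathbf e_k$ and $3\mathbf e_k$ in $\Z^3$, and put $\mathbf e_4=0$. Then every monomial in that coordinate has weight $\mathbf e_i-\mathbf e_j+m(1,1,1)$ for some $m\geq0$. The coordinate is therefore $O(t_i/t_j)$, and we conclude that
\[
v_j'\ll B/t_j\qquad(1\leq j\leq4).
\]

The substitution replaces $t_j$ by $|s_j|t_j$ and $v_j'$ by $v_j'/s_j$. Choose it to make $t_1=t_2=t_3$. Then \eqref{depth} gives the first assertion.

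Finally, suppose that $F'(v')=0$. Every term of $F'(v')$ other than $v_1'v_2'v_3'$ is $O(B^3)$, so $v_1'v_2'v_3'\ll B^3$. For large $C$ we can then choose positive $s_j$, with product $1$, such that $|v_j'|/(CB)\leq s_j\leq1/t_j$ for $j\leq 3$. After this substitution the form is still bounded, and $v'\ll B$.
\end{proof}

\subsection{Successive minima}
An adapted norm need not be real, so we work over the Gaussian integers. By Minkowski's second theorem, $\Z[i]^4$ has a basis with lengths $\lambda_1\leq\dots\leq\lambda_4$ such that $\lambda_1\lambda_2\lambda_3\lambda_4\asymp1$.

\begin{lemma}\label{minima}
If $F\in U$ is integral, then $\lambda_4\ll H^{7/3}$ and $\lambda_3\lambda_4\ll H^2$. If $F$ has no Eckardt point, then also $\lambda_2\lambda_3\lambda_4\ll H^{7/5}$.
\end{lemma}

\begin{proof}
In this basis, the coefficient of $x_ix_jx_k$ is a Gaussian integer of size $O(H\lambda_i\lambda_j\lambda_k)$. Some monomial $x_1^2x_k$ occurs, because $(1,0,0,0)$ is not a singular point. Some $x_ix_jx_k$ with $i,j\leq2$ and $k\leq3$ also occurs. Otherwise three of the partial derivatives would vanish on the line $x_3=x_4=0$, and the fourth has a zero there. Thus
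\begin{equation}\label{two}
H\lambda_1^2\lambda_4\gg1,\qquad H\lambda_2^2\lambda_3\gg1.
\end{equation}
Multiplying these gives $\lambda_1\lambda_2\gg H^{-2}$, so $\lambda_3\lambda_4\ll H^2$. The second inequality gives $\lambda_2\lambda_3\gg H^{-2/3}$, so $\lambda_1\lambda_4\ll H^{2/3}$. Hence $\lambda_4=(\lambda_1\lambda_4)^2/(\lambda_1^2\lambda_4)\ll H^{7/3}$.

If $(1,0,0,0)$ is not an Eckardt point, then the section $x_4=0$ is not a cone with this vertex. So some $x_1x_jx_k$ with $j,k\leq3$ occurs, and $H\lambda_1\lambda_3^2\gg1$. Multiply this by the fourth power of the first inequality in \eqref{two} and the square of the second. The result is $H^7\lambda_1^5\gg1$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Let $\cA$ be a finite set of $(1,B)$-admissible vectors, generating a lattice with basis $\tau_1,\dots,\tau_e$, where $e\geq1$. Write $\Delta=\Delta(F)$ and $\omega=\Delta\,v(\tau_1)\wedge\dots\wedge v(\tau_e)$. Lemmas \ref{dets} and \ref{arch} give
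\begin{equation}\label{basic}
\#\cA\ll|\Delta|\,(BH^{-3}\theta^{1/18})^e/\|\omega\|.
\end{equation}
By (Z1) and (A3), at every prime each $\tau_j$ has a lift with coefficients in $\Zb_p$. So Lemma \ref{poly} shows that $\omega$ has bounded denominator. The same holds for $R_e(F,\omega,a)/\Delta$ when $e\leq 3$ and $a_1,\dots,a_e\in\Z[i]^4$, and for $F(\omega)/\Delta$ when $e=1$.

Suppose that $e\leq3$. The partial derivatives of $F$ have no common zero, so $R_e(F,\omega,a)$ is a nonzero polynomial of bounded degree in $a_1,\dots,a_e$. It is therefore nonzero when the $a_j$ are suitable bounded integer combinations of our basis of $\Z[i]^4$. Then $|R_e|\gg|\Delta|$, and so
\begin{equation}\label{lower}
\|\omega\|\gg|\Delta|^{1/2^e}H^{-e/2}(\lambda_{5-e}\cdots\lambda_4)^{-1/2}.
\end{equation}
For $e=4$ we simply use $\|\omega\|\gg1$. Now combine \eqref{basic}, \eqref{lower} and Lemma \ref{minima}, recalling that $H^{32}=|\Delta|\theta$. If there is no Eckardt point, we obtain
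\[
\frac{\#\cA}{B^e}\ll
\begin{cases}
|\Delta|H^{-12}\theta^{2/9}=|\Delta|^{5/8}\theta^{-11/72},&e=4,\\
|\Delta|^{7/8}H^{-34/5}\theta^{1/6}=|\Delta|^{53/80}\theta^{-11/240},&e=3,\\
|\Delta|^{3/4}H^{-4}\theta^{1/9}=|\Delta|^{5/8}\theta^{-1/72},&e=2.
\end{cases}
\]

It remains to treat $e=1$, where we allow Eckardt points. If $F(\omega)\neq0$, then $|\Delta|\ll H\|\omega\|^3$, and \eqref{basic} gives
\[
\#\cA\ll B|\Delta|^{2/3}H^{-8/3}\theta^{1/18}=B|\Delta|^{7/12}\theta^{-1/36}.
\]
If $F(\omega)=0$, we apply the second part of Lemma \ref{arch} to the largest multiple of $\tau_1$ in $\cA$. This removes $\theta$ from \eqref{basic}. Since \eqref{lower} holds for any adapted norm, we find that
\[
\#\cA\ll B|\Delta|^{1/2}H^{-4/3}=B|\Delta|^{11/24}\theta^{-1/24}.
\]
This proves (2). Part (1) follows from the last two bounds, on taking $\cA$ to be a single nonzero vector.
\end{proof}

\section{The surfaces with an Eckardt point}\label{sec eckardt}

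For $u=(u_1,\dots,u_4)$, define $\beta=(\beta_1,\dots,\beta_4)$ by $\beta_3=u_1u_2u_3u_4$ and
\[
\prod_{i=1}^4(t-u_i^2)=t^4-\beta_1t^3+\beta_2t^2-\beta_4t+\beta_3^2.
\]
These are the basic invariants of the Weyl group of $D_4$, whose $12$ positive roots $\alpha$ are the forms $u_i\pm u_j$ with $i<j$. The Jacobian of $u\mapsto\beta$ is a nonzero constant times $\prod\alpha(u)$. We use the normal form
\[
F^u=z^2w+xy^2-x^3+\beta_1x^2w-\beta_2xw^2+2\beta_3yw^2+\beta_4w^3.
\]
Since $F^{\lambda u}(\lambda^2x,\lambda^2y,\lambda^3z,w)=\lambda^6F^u(x,y,z,w)$, the polynomial $\Delta(F^u)$ is homogeneous of degree $24$. It is invariant under the Weyl group. It vanishes when $u_1=u_2$, because $xF^u(x,y,0,1)=(xy+\beta_3)^2-\prod(x-u_i^2)$. Therefore
\begin{equation}\label{roots}
\Delta(F^u)=c_0\prod_\alpha\alpha(u)^2,
\end{equation}
and $c_0\neq0$ by Lemma \ref{normal} below.

We attach two quantities to a surface $S$ with an Eckardt point. The first is
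\[
\rho(S)=\min\{|u|^{24}/|\Delta(F^u)|:\ u\in\C^4,\ F^u\text{ defines }S\text{ over }\C\},
\]
which satisfies $\rho(S)\gg1$. For the second, fix a large constant $p_0$. Write $\Delta(S)=\Delta_1n(S)$, where $\Delta_1$ is the product of the primes $p>p_0$ with $v_p(\Delta(S))=1$. Note that $n(S)$ can take only $O(Y^{1/2})$ values up to $Y$. This section is devoted to the following estimate, in which $\Aut S$ is the automorphism group over $\Qb$.

\begin{proposition}\label{tail}
Among the surfaces counted by $N(X)$ that have an Eckardt point,
\begin{enumerate}
\item there are $O(X^{7/11+\eps})$ with $\#\Aut S>2$;
\item for any $Y\geq1$, there are $O(X^{2/3+\eps}Y^{-1/12}+X^{7/11+\eps})$ with $\max(n(S),\rho(S))\geq Y$.
\end{enumerate}
\end{proposition}

We begin by comparing a given form with the normal form. Take $(0,0,1,0)$ to be an Eckardt point of $F$, with tangent plane $w=0$. Then
\begin{equation}\label{shape}
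F=w\big(az^2+z\,m(x,y,w)\big)+C_3(x,y,w),\qquad \varphi=C_3(x,y,0),
\end{equation}
where $m$ is linear and $C_3$ is cubic. If $a=0$, then $(0,0,1,0)$ is a singular point which is not a node. If $a\neq0$ and $\varphi$ has a repeated root, complete the square in $z$. On the corresponding line in $w=0$ there are then either two singular points, or one which is not a node. These remarks hold in any characteristic other than $2$ and $3$.

\begin{lemma}\label{normal}
A smooth form $F$ with an Eckardt point is $\SL_4$-equivalent, over an algebraic closure, to $F^u$ for a finite nonempty set of $u$. Suppose that $F$ is integral, that $p>p_0$ and that $v_p(\Delta(F))\leq1$. Then $a\disc\varphi$ is a unit in any expression \eqref{shape} obtained by $\GL_4(\Zb_p)$. Moreover, for each of these $u$, the vector $\beta$ is integral and unramified at $p$.
\end{lemma}

\begin{proof}
Start from \eqref{shape}. Complete the square, transform $\varphi$ into $xy^2-x^3$, and translate $x,y$ by multiples of $w$ to remove the terms $xyw$ and $y^2w$. A diagonal substitution then makes both $a$ and the total determinant equal to $1$. This gives $F\circ g=F^u$ with $g\in\SL_4$.

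Two such $g$ belonging to the same Eckardt point differ by a substitution which preserves this point, its tangent plane, and its polar quadric $zw=0$. Such a substitution has the shape
\begin{equation}\label{subst}
z\mapsto\lambda z,\qquad w\mapsto\mu w,\qquad(x,y)\mapsto\gamma(x,y)+w(x_0,y_0).
\end{equation}
Here $\gamma$ lies in the finite stabiliser of $xy^2-x^3$, and $\lambda^2\mu=\lambda\mu\det\gamma=1$. The vector $(x_0,y_0)$ is $\beta_1$ times a vector depending only on $\gamma$. Since there are finitely many Eckardt points, the first assertion follows.

If $v_p(\Delta(F))\leq1$, the reduction of $F$ is smooth or has a single node \cite[Theorem 1.1]{PS}. So $a\disc\varphi$ is a unit. All the steps above are then defined over $\Zb_p$, as are the substitutions \eqref{subst} if $p_0$ is large. Thus every solution $(g,\beta)$ of $F\circ g=F^u$ is integral.

The space $\mathfrak{sl}_4F^0$ has dimension $15$, and the monomials $x^2w,xw^2,yw^2,w^3,x^2z$ span a complement. The corresponding $20\times20$ determinant for $F^u$ is weighted homogeneous in $\beta$ and nonzero at $\beta=0$. It is therefore a constant, which we may assume to be a $p$-adic unit. So the differential of the equations $F\circ g=F^u$ in $(g,\beta)$ is injective over the residue field. Two integral solutions with the same reduction must then coincide, and so inertia fixes every solution.
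\end{proof}

Let $\widehat M=U/\SL_4$, embedded in affine space by the $I_j$. The forms with an Eckardt point map onto a four-dimensional subset of $\widehat M$. Those with more than two automorphisms map to a subset of dimension at most three \cite[\S9.5]{Dol}. Partition the first set into smooth irreducible strata so that the second is a union of strata. We may also arrange that the reduced preimages of each stratum, in $u$-space and in $\beta$-space, are finite and \'etale over it. These preimages, with the functions $\alpha(u)$ and $\beta_i$ respectively, form our test system.

\begin{lemma}\label{d4}
Let $F$ be an integral form of discriminant $\pm\Delta(S)$ defining $S$, and let $P$ be its image in $\widehat M$. The number of $(p_0!\,n(S),B)$-admissible vectors at $P$ is
\[
\ll B^4\big(\Delta_1^{7/11}+\Delta_1^{2/3}\rho(S)^{-1/12}\big).
\]
The second term may be omitted if the stratum of $P$ has dimension at most three.
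\end{lemma}

\begin{proof}
Fix $u\in\Qb^4$ above $P$. Each tangent vector $\tau$ has a unique lift $\dot u$, and the lift commutes with Galois conjugation. Let $\cA$ be a finite set of admissible vectors whose lifts span a space $W$ of dimension $e\geq1$. We apply Lemma \ref{dets} over a number field containing all the numbers involved.

At an archimedean place we have $|\alpha(\dot u)|\leq B|\alpha(u)|$. At a place dividing $p_0!\,n(S)$, the same holds with $1$ in place of $B$. At any other place, Lemma \ref{normal} and (A3) show that $u$ and $\dot\beta$ are integral. Every minor of the inverse Jacobian matrix of $u\mapsto\beta$ is an integer divided by $\prod\alpha(u)$. By \eqref{roots}, a wedge product of lifts $\dot u$ therefore has norm at most $p^{1/2}$ above $p\mid\Delta_1$, and at most $1$ at the remaining places.

Suppose that $e\leq3$. Let $y_\alpha\geq0$ be the sum of $-\log|\alpha(u)|_w$ over the places $w\mid\Delta_1$, weighted as in Lemma \ref{dets}. Then $\sum y_\alpha=\frac12\log\Delta_1$. Choose greedily roots $\alpha_1,\dots,\alpha_e$, independent on $W$, of least total weight. This weight is $\int_0^\infty j(s)\,ds$, where $j(s)$ is the dimension of the subspace of $W$ killed by the roots with $y_\alpha\leq s$. At most $6$, $3$ or $1$ positive roots vanish on a subspace of dimension $1$, $2$ or $3$. So $j(s)\leq\frac3{11}\#\{\alpha:y_\alpha>s\}$, and the total weight is at most $\frac3{22}\log\Delta_1$. Taking $\omega=\bigwedge_i d\log\alpha_i$ gives
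\[
\#\cA\ll B^e\Delta_1^{1/2+3/22}=B^e\Delta_1^{7/11}.
\]

Suppose that $e=4$, and take $\omega=du_1\wedge\dots\wedge du_4/(\prod\alpha)^{1/3}$. The places dividing $\Delta_1$ contribute at most $\Delta_1^{1/2+1/6}$. At a place $w$ dividing $p_0!\,n(S)\infty$, put $x_\alpha=\log(\max_{\alpha'}|\alpha'(u)|_w/|\alpha(u)|_w)$. Choose four independent roots $\alpha_i$ with $\sum_i x_{\alpha_i}$ maximal. Up to a sign and a bounded power of $2$, we have
\[
\omega=\frac{\alpha_1\alpha_2\alpha_3\alpha_4}{(\prod\alpha)^{1/3}}\bigwedge_id\log\alpha_i,
\qquad\text{and}\qquad
\sum_ix_{\alpha_i}=\int_0^\infty\operatorname{rank}\{\alpha:x_\alpha>s\}\,ds.
\]
A set of positive roots has rank at least a third of its size, so the finite places of this kind contribute $O(1)$ in total. A set of rank at most three has rank at least half its size. At an archimedean place this applies for all $s\geq C$, and so $\sum_ix_{\alpha_i}\geq\frac12\sum_\alpha x_\alpha-O(1)$. There we obtain
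\[
|\omega|_w\ll B^4\exp\Big(-\frac16\sum_\alpha x_\alpha\Big)\ll B^4\rho(S)^{-1/12}.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Each point $P\in\widehat M$ arises from $O(X^\eps)$ of our surfaces. Indeed, $P$ determines $\Delta(S)$, and the $27$ lines are defined over a Galois field of bounded degree unramified outside $\Delta(S)$. Lemma \ref{fields} bounds the number of these fields. An isomorphism of cubic surfaces is determined by its effect on the lines. So two surfaces above $P$ become isomorphic over the compositum of their fields. Since $\Aut S$ has bounded order, each field accounts for $O(1)$ surfaces.

Now fix $n=n(S)$. By \eqref{height}, we may apply Proposition \ref{count} with $T=X^{O(1)}$. Lemma \ref{d4} shows that the number of surfaces with $\rho(S)\geq Y$ is
\[
\ll X^\eps\big((X/n)^{7/11}+(X/n)^{2/3}Y^{-1/12}\big).
\]
With $Y=1$ this bound holds without any condition on $\rho(S)$. The second term is absent when $\#\Aut S>2$. Summing over the possible values of $n$ gives both parts.
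\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Theorem \ref{noeck} and Proposition \ref{tail} already give
\begin{equation}\label{upper}
N(X)\ll X^{2/3+\eps}.
\end{equation}
They also allow us to concentrate on surfaces with $\#\Aut S=2$. Such a surface has exactly one Eckardt point \cite[\S9.5]{Dol}, which is therefore rational. The three lines through it determine an \'etale cubic algebra $A$ over $\Q$.

For each $A$, let $\varphi_A$ be a reduced binary cubic form attached to its maximal order \cite[\S4]{GGS}. Put $D_A=|\disc\varphi_A|$, so that the coefficients of $\varphi_A$ are $\ll D_A^C$. For $\mathbf b=(b_1,\dots,b_4)$, define
\[
F_{A,\mathbf b}=z^2w+\varphi_A(x,y)+b_1w\He\varphi_A(x,y)+(b_2x+b_3y)w^2+b_4w^3,
\]
and write $\Delta_A(\mathbf b)=|\Delta(F_{A,\mathbf b})|$. We set
\[
\lambda\cdot\mathbf b=(\lambda^2b_1,\lambda^4b_2,\lambda^4b_3,\lambda^6b_4),\qquad
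\|\mathbf b\|=\max(|b_1|^{1/2},|b_2|^{1/4},|b_3|^{1/4},|b_4|^{1/6}).
\]
Then $\Delta_A(\lambda\cdot\mathbf b)=\lambda^{24}\Delta_A(\mathbf b)$. An integer vector is \emph{primitive} if it does not lie in $p\cdot\Z^4$ for any prime $p$.

The forms $\He\varphi_A$, $\partial_x\varphi_A$ and $\partial_y\varphi_A$ are a basis for the binary quadratic forms, with determinant a constant times $\disc\varphi_A$. It follows from \eqref{shape} that a surface with a rational Eckardt point is defined by some $F_{A,\mathbf b}$ with $\mathbf b$ primitive.

An isomorphism between two such pointed surfaces has the shape \eqref{subst}, with no translation. Its matrix $\gamma$ is a scalar multiple of one of the $\#\Aut A$ matrices $\gamma_0\in\GL_2(\Z)$ with $\varphi_A\circ\gamma_0=(\det\gamma_0)\varphi_A$. The diagonal substitutions act by $\mathbf b\mapsto\lambda\cdot\mathbf b$, and $\gamma_0$ acts by a unimodular map on $(b_2,b_3)$. So each surface arises from $O(1)$ pairs $(A,\mathbf b)$ with $\mathbf b$ primitive. When $\#\Aut S=2$ there are exactly $\#\Aut A$ such pairs, all with the same value of $\Delta_A(\mathbf b)$.

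If $\mathbf b\in\Z^4$ defines a smooth surface $S$, put $I_A(\mathbf b)=\Delta_A(\mathbf b)/\Delta(S)$. A minimal model is minimal at every prime, so this is an integer whose $p$-part can be computed over $\Z_p$. For $1\leq Y\leq X$, define
\[
N_Y(X)=\sum_{D_A\leq Y}\frac1{\#\Aut A}\,
\#\left\{\mathbf b\text{ primitive}:
\begin{array}{l}
\|\mathbf b\|^{24}\leq Y\Delta_A(\mathbf b),\ I_A(\mathbf b)\leq Y,\\
\Delta_A(\mathbf b)\leq XI_A(\mathbf b)
\end{array}\right\}.
\]

\begin{lemma}\label{truncate}
There is a constant $\eta>0$ such that
\[
N(X)=N_Y(X)+O(X^{2/3+\eps}Y^{-\eta}+X^{53/80+\eps}).
\]
\end{lemma}

\begin{proof}
Let $S$ have $\#\Aut S=2$, and let $(A,\mathbf b)$ define $S$, with $\mathbf b$ primitive. By Theorem \ref{noeck} and Proposition \ref{tail}, it is enough to prove that $D_A$, $I_A(\mathbf b)$ and $\|\mathbf b\|^{24}/\Delta_A(\mathbf b)$ are all $\ll(n(S)\rho(S))^C$.

Put a minimal model into the shape \eqref{shape} over $\Z$. As a polynomial in the coefficients of \eqref{shape}, the discriminant vanishes with $a$ and with $\disc\varphi$. So $a\disc\varphi$ divides a fixed multiple of $\Delta(S)$. It is coprime to $\Delta_1$ by Lemma \ref{normal}, and hence $a\disc\varphi\ll n(S)$.

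We have $\varphi=\varphi_A\circ\gamma/\det\gamma$ for an integer matrix $\gamma$ with $(\det\gamma)^2D_A=|\disc\varphi|$. In particular $D_A\ll n(S)$. Now complete the square, apply $\gamma^{-1}$, rescale, and translate. This produces a form $F_{A,\mathbf b'}$ in which the denominators of $\mathbf b'$ divide $(6a\disc\varphi)^C$. These steps, and the clearing of denominators, multiply the discriminant by $O(n(S)^C)$. Passing to a primitive vector can only lower it, so $I_A(\mathbf b)\ll n(S)^C$.

Finally, choose $u$ attaining $\rho(S)$. An isomorphism from $F_{A,\mathbf b}$ to $F^u$ respects the unique Eckardt point. After rescaling $u$, it has the shape \eqref{subst} with $\lambda=\mu=1$ and $\varphi_A\circ\gamma=xy^2-x^3$. The roots of $\varphi_A$ are $\gg D_A^{-C}$ apart, so $\gamma$ and its inverse have entries $\ll D_A^C$. Hence $\|\mathbf b\|\ll D_A^C|u|$ and $|\Delta(F^u)|\ll D_A^C\Delta_A(\mathbf b)$, as required.
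\end{proof}

Two properties of $I_A$ are needed in order to evaluate $N_Y(X)$. The first can also be read off from the explicit results in \cite{Kol} and \cite{ES}.

\begin{lemma}\label{index}
The condition $d\mid I_A(\mathbf b)$ depends only on $\mathbf b$ modulo $d^C$. Moreover, for $T,K\geq1$,
\[
\#\{\mathbf b\in\Z^4:\|\mathbf b\|\leq T,\ \Delta_A(\mathbf b)\neq0,\ I_A(\mathbf b)>K\}\ll D_A^CT^{16+\eps}K^{-1/4}.
\]
\end{lemma}

\begin{proof}
A form $F$ over $\Z_p$ is non-minimal precisely when, after a change of variables in $\GL_4(\Z_p)$, some form $p^{-e}F(p^{w_1}x_1,\dots,p^{w_4}x_4)$ with $w_i\geq0$ and $4e>3\sum w_i$ is integral. Each choice of $(e,w_1,\dots,w_4)$ imposes lower bounds on the valuations of the $20$ coefficients. By Dickson's lemma, finitely many choices suffice, independently of $p$. Lowering $v_p(\Delta)$ by at least $j$ takes at most $j$ such steps. Whether this can be done therefore depends only on $F$ modulo $p^{Cj}$.

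For the second claim, write $\mathbf b=d\cdot\mathbf b'$ with $\mathbf b'$ primitive, so that $d\leq T$. Each $d$ contributes $O((T/d)^{16})$, which is satisfactory when summed over $d>K^{1/48}$. In every case the surface defined by $\mathbf b$ has $\Delta(S)\ll D_A^CT^{24}/K$. By \eqref{upper}, each of the remaining $d$ contributes $O((D_A^CT^{24}/K)^{2/3+\eps})$, which is also satisfactory.
\end{proof}

Let $\sigma_\infty(A,Y)$ be the volume of the set of $\mathbf b\in\R^4$ with $\|\mathbf b\|^{24}/Y\leq\Delta_A(\mathbf b)\leq1$. Let $\mu_p(A,j)$ be the measure of the set of primitive $\mathbf b\in\Z_p^4$ with $v_p(I_A(\mathbf b))=j$. Put
\[
c_Y=\sum_{D_A\leq Y}\frac{\sigma_\infty(A,Y)}{\#\Aut A}\sum_{I\leq Y}I^{2/3}\prod_p\mu_p(A,v_p(I)).
\]

\begin{lemma}\label{small}
There is a constant $\delta_0>0$ such that $N_Y(X)=c_YX^{2/3}+O(Y^CX^{2/3-\delta_0})$.
\end{lemma}

\begin{proof}
There are $O(Y^C)$ choices for $A$ and for the value $I$ of $I_A(\mathbf b)$, so we may fix both. Then $\mathbf b$ ranges over a semialgebraic region $\Omega$ of bounded complexity and volume $\sigma_\infty(A,Y)(XI)^{2/3}$. This region lies in the box $\|\mathbf b\|\leq(XY^2)^{1/24}$.

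If $\mathbf b$ is imprimitive at $p$, then $p\mid I_A(\mathbf b)$. So primitivity need only be imposed at the primes dividing $I$. Let $\mathcal B_k$ be the set of vectors that are primitive at these primes and satisfy $Ik\mid I_A(\mathbf b)$. The number to be estimated is $\sum_k\mu(k)\#(\Omega\cap\mathcal B_k)$, where $\mu$ is the M\"obius function. By Lemma \ref{index} and the divisor bound, the terms with $k>K$ contribute $O(Y^CX^{2/3+\eps}K^{-1/4})$.

Away from $\Delta_A=0$, the set $\mathcal B_k$ is a union of residue classes modulo $(Ik)^C$. Let $\nu_k$ be its density. Davenport's lemma \cite{DavL}, applied in each class, gives
\[
\#(\Omega\cap\mathcal B_k)=\nu_k\vol(\Omega)+O((Yk)^CX^{7/12}).
\]
The same two estimates, applied to a box $\|\mathbf b\|\leq T$ with $T$ a large power of $YK$, show that $\sum_{K<k\leq2K}\nu_k\ll Y^CK^{-1/5}$. So we may complete the sum over $k\leq K$ to
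\[
\sum_k\mu(k)\nu_k=\prod_p\mu_p(A,v_p(I)).
\]
The lemma follows on taking $K$ to be a small power of $X$.
\end{proof}

Combining Lemmas \ref{truncate} and \ref{small}, and reducing $\delta_0$ if necessary, we have
\begin{equation}\label{final}
N(X)=c_YX^{2/3}+O(Y^CX^{2/3-\delta_0}+X^{2/3+\eps}Y^{-\eta})
\end{equation}
for $1\leq Y\leq X$. Compare this formula for $Y$ and $2Y$, with $X$ a fixed large power of $Y$. This gives $c_{2Y}-c_Y\ll Y^{-\eta/2}$. Since $c_Y$ is non-decreasing, it has a finite limit $c$, and $c-c_Y\ll Y^{-\eta/2}$. Taking $Y$ to be a small power of $X$ in \eqref{final} now gives the asymptotic formula. Finally, a single algebra $A$ supplies $\gg X^{2/3}$ primitive vectors with $0<\Delta_A(\mathbf b)\leq X$, and so $c>0$. This completes the proof of Theorem \ref{main}.

\subsection{The leading constant}
All the terms in $c_Y$ are non-negative. By monotone convergence,
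\begin{equation}\label{constant}
c=\sum_A\frac{\sigma_\infty(A)}{\#\Aut A}\prod_p\sigma_p(A),
\end{equation}
where $A$ runs over the \'etale cubic algebras over $\Q$, and
\[
\sigma_\infty(A)=\vol\{\mathbf b\in\R^4:\Delta_A(\mathbf b)\leq1\},\qquad
\sigma_p(A)=\sum_{j\geq0}p^{2j/3}\mu_p(A,j).
\]
Our argument shows that the series converges and that each of its terms is positive. So, when cubic surfaces are ordered by discriminant, every \'etale cubic algebra occurs with positive probability as the algebra of the three lines through the Eckardt point.

\begin{thebibliography}{99}

\bibitem{ADK} D. Abramovich, J. Denef and K. Karu, Weak toroidalization over non-closed fields, \emph{Manuscripta Math.} 142 (2013), 257--271.

\bibitem{BD} C. Bernert and Y. Diao, Sums of three and four squarefull numbers, arXiv:2612.27163.

\bibitem{BM} B. J. Birch and J. R. Merriman, Finiteness theorems for binary forms with given discriminant, \emph{Proc. London Math. Soc.} (3) 24 (1972), 385--394.

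\bibitem{Tor} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, preprint, arXiv:2612.21341.

\bibitem{BMc} A. Brumer and O. McGuinness, The behavior of the Mordell--Weil group of elliptic curves, \emph{Bull. Amer. Math. Soc.} 23 (1990), 375--382.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, \emph{J. Amer. Math. Soc.} 10 (1997), 1--35.

\bibitem{DavL} H. Davenport, On a principle of Lipschitz, \emph{J. London Math. Soc.} 26 (1951), 179--183.

\bibitem{Dav} H. Davenport, On the class-number of binary cubic forms I, II, \emph{J. London Math. Soc.} 26 (1951), 183--198.

\bibitem{Dol} I. V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{EJ} A.-S. Elsenhans and J. Jahnel, The discriminant of a cubic surface, \emph{Geom. Dedicata} 159 (2012), 29--40.

\bibitem{ES} A.-S. Elsenhans and M. Stoll, Minimization of hypersurfaces, \emph{Math. Comp.} 93 (2024).

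\bibitem{GGS} W. T. Gan, B. Gross and G. Savin, Fourier coefficients of modular forms on $G_2$, \emph{Duke Math. J.} 115 (2002), 105--169.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{JL} A. Javanpeykar and D. Loughran, Complete intersections: moduli, Torelli, and good reduction, \emph{Math. Ann.} 368 (2017), 1191--1225.

\bibitem{Jus} JustARandomGuy, Sums of two powerful numbers and canonical heights of rational maps, hexagon:2612.01710v1, 2026.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in \emph{Algebraic Geometry}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kol} J. Koll\'ar, Polynomials with integral coefficients, equivalent to a given polynomial, \emph{Electron. Res. Announc. Amer. Math. Soc.} 3 (1997), 17--27.

\bibitem{Ope} OpenAI, Vojta's conjecture and strong Bombieri--Lang, OpenAI Math Release preprint, 11 December 2026.

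\bibitem{Pas} H. Pasten, Arithmetic derivatives through geometry of numbers, \emph{Canad. Math. Bull.} 65 (2022), 906--923.

\bibitem{PS} B. Poonen and M. Stoll, The valuation of the discriminant of a hypersurface, preprint.

\bibitem{Sch} A. J. Scholl, A finiteness theorem for del Pezzo surfaces over algebraic number fields, \emph{J. London Math. Soc.} (2) 32 (1985), 31--40.

\bibitem{SSW} A. N. Shankar, A. Shankar and X. Wang, Large families of elliptic curves ordered by conductor, \emph{Compos. Math.} 157 (2021), 1538--1583.

\bibitem{Shu} A. Shute, Sums of four squareful numbers, arXiv:2104.06966.

\bibitem{Tho} J. A. Thorne, Vinberg's representations and arithmetic invariant theory, \emph{Algebra Number Theory} 7 (2013), 2331--2368.

\bibitem{Voj98} P. Vojta, A more general $abc$ conjecture, \emph{Internat. Math. Res. Notices} (1998), no. 21, 1103--1116.

\bibitem{Voj11} P. Vojta, Diophantine approximation and Nevanlinna theory, in \emph{Arithmetic Geometry}, Lecture Notes in Math. 2009, Springer, 2011, 111--224.

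\end{thebibliography}
\end{document}
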